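\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathbb I}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\begin{document}

\begin{center}{\Large\bf The Cauchy problem for the integrable deformed short pulse and sine-Gordon equations, and their regular positon solutions}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We obtain all real solutions of the integrable deformed sine-Gordon equation (IDSGE), and hence of the integrable deformed short pulse equation (IDSPE), from one linear factorization problem that is always solvable. For sources on the continuous spectrum we solve the Cauchy problem globally, in parametric form, for arbitrary finite-energy data and arbitrary continuous source signals. We determine the earliest time at which sources of given intensity can break the wave, and we prove an exact law for the energy that they supply. Zero initial data give real, smooth, single-valued positon solutions which depend on arbitrary functions. In the reduced case these form an infinite-dimensional family of global reflectionless solutions of the short pulse equation without eigenvalues.

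\section{Introduction}

The short pulse equation (SPE)
\begin{equation}
u_{xt}=u+\tfrac16(u^3)_{xx}
\end{equation}
was derived by Sch\"afer and Wayne \cite{SW} as a model for few-cycle optical pulses. Its Lax pair, its link with the sine-Gordon equation, and its loop and pulse solutions were found in \cite{SS,Mat}. Global existence for small data was proved in \cite{PS}, and wave breaking in \cite{LPS}.

Yao, Huang, Dong and Zeng \cite{Y} added self-consistent sources and obtained the IDSPE
\begin{equation}\label{Y}
\begin{aligned}
&u_{xt}=u+\tfrac16(u^3)_{xx}+\sum_j\frac1{2\lambda_j^2}(\varphi_{1j}^2+\varphi_{2j}^2)_{xx},\\
&\varphi_{1jx}=\lambda_j(\varphi_{1j}+u_x\varphi_{2j}),\qquad
\varphi_{2jx}=\lambda_j(u_x\varphi_{1j}-\varphi_{2j}).
\end{aligned}
\end{equation}
They transformed it into the IDSGE and constructed Wronskian solutions. These are loop solitons and negatons for real $\lambda_j$, and positons for imaginary $\lambda_j$. The former are multivalued, and the latter are complex and singular.

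Sine-Gordon equations with sources have also been treated by Wronskians \cite{ZC}, by binary Darboux transformations \cite{CDM}, and, for rapidly decreasing solutions, by inverse scattering \cite{KU}. The bounded ``positons'' of \cite{SL} are degenerate solitons and belong to the discrete spectrum.

For a source at one point of the continuous spectrum, the closest work concerns the sharp-line Maxwell--Bloch system. Li and Miller \cite{LM} considered Schwartz data supported on a half-line, without eigenvalues or spectral singularities, and a medium initially in a pure state. They proved that generically the medium relaxes and the field leaves $L^1$ at once, so that the usual scattering theory fails. The limiting profiles are the rogue waves of infinite order \cite{BLM}. This finite-parameter family has an explicit $L^2$ norm \cite{BM}, and its spectral characterization is the subject of \cite{RW}.

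In this paper we pass from special solutions of (\ref{Y}) to all real solutions. The results are the following.
\begin{enumerate}
\item For any $\lambda_j\neq0$, the solutions of the IDSGE correspond bijectively to pairs formed by a sine-Gordon solution and an arbitrary source signal. They are recovered by a linear problem (Theorem 1).
\item For real $\lambda_j$ and real nonzero sources, the IDSPE has no single-valued solution of polynomial growth (Proposition 2).
\item For imaginary $\lambda_j$ the Cauchy problem has a unique global finite-energy solution in parametric form, although the sources do not decay. We give a sharp bound on its distance from the source-free solution (Theorem 2) and find the earliest possible breaking time (Theorem 4).
\item The energy is an explicit piecewise linear function of the integrated source intensities. No smallness, weighted decay or spectral assumption is needed (Theorem 3).
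\item There are real, smooth, single-valued positons of finite energy, parametrized injectively by arbitrary functions (Theorem 5).
\end{enumerate}

Section 2 separates the sources into a second flow. Section 3 gives the general solution of the IDSGE, and Section 4 its finite-energy solutions. Section 5 returns to the IDSPE, and Section 6 concludes.

\section{The deformed equations and their Lax representation}

\subsection{The reciprocal transformation}

Set $\nu_j=4\lambda_j^2$ and
\begin{equation}\label{sq}
p_j=2(\varphi_{1j}^2+\varphi_{2j}^2),\qquad
m_j=\frac{\varphi_{1j}^2-\varphi_{2j}^2}{\lambda_j},\qquad
n_j=\frac{2\varphi_{1j}\varphi_{2j}}{\lambda_j},
\end{equation}
and write $S_j=(p_j,m_j,n_j)^T$. Then (\ref{Y}) gives
\begin{equation}\label{spe}
\begin{aligned}
&u_{xt}=u+\tfrac16(u^3)_{xx}+\sum_{j=1}^N(m_j+u_xn_j)_x,\\
&p_{jx}=\nu_j(m_j+u_xn_j),\qquad m_{jx}=p_j,\qquad n_{jx}=u_xp_j .
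\end{aligned}
\end{equation}
We study (\ref{spe}) without the relation $p_j^2=\nu_j(m_j^2+n_j^2)$ implied by (\ref{sq}). This relation holds for all $x$ once it holds at one point. Sources with equal $\nu_j$ can be added, so we take the $\nu_j$ distinct. The field $u$ is real, and the set of pairs $(\nu_j,S_j)$ is invariant under complex conjugation.

In particular, a conjugate pair $\lambda=\pm i\kappa/2$ in (\ref{Y}) gives one real vector $S$ with $\nu=-\kappa^2$. Every real $S$ arises in this way, because $(p,\kappa m,\kappa n)$ is the real part of a complex null vector.

Let $v=u_x$, $r=\sqrt{1+v^2}$ and $\omega=\frac12u^2+\sum n_j$. By (\ref{spe}),
\[
v_t-\omega v_x=(1+v^2)\Big(u+\sum p_j\Big),\qquad \omega_x=v\Big(u+\sum p_j\Big),
\]
so $r_t=(\omega r)_x$. Following \cite{Y}, put $dy=r\,dx+r\omega\,dt$ with $y(0,0)=0$, and $s=t$, $z=\arctan v$. This gives the IDSGE
\begin{equation}\label{sg}
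u_y=\sin z,\qquad z_s=u+\sum p_j,\qquad S_{jy}=A_jS_j,
\end{equation}
\[
A_j=\begin{pmatrix}0&\nu_j\cos z&\nu_j\sin z\\ \cos z&0&0\\ \sin z&0&0\end{pmatrix}.
\]
Conversely, a solution of (\ref{sg}) defines a moving curve $(x,u)$ by
\begin{equation}\label{x}
x_y=\cos z,\qquad x_s=-\tfrac12u^2-\sum n_j,\qquad x(0,0)=0 .
\end{equation}
If $\sup|z|<\pi/2$, this curve is the graph of a solution of (\ref{spe}) on the whole line. Both computations remain valid when $u,u_x,S_j$ are continuous and $u$ is bounded in $H^2(\R)$. Indeed, $u_x$ is then locally $H^1$ in $(x,t)$, and the change of variables is $C^1$.

By a solution of (\ref{sg}), or of a similar system below, we mean continuous functions for which the displayed derivatives exist and the equations hold. We work with $y\in\R$ and $0\le s\le T$, where $T$ is arbitrary. We call $B_j(s)=S_j(0,s)$ the \emph{signal}.

\subsection{The source flow}

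Squared eigenfunctions generate symmetries of soliton equations \cite{OC}. We therefore give the sources their own time $\sigma\in[0,T]$ and consider the extended system
\begin{subequations}\label{ext}
\begin{align}
&u_y=\sin z,\qquad z_s=u,\label{e1}\\
&z_\sigma=\sum p_j,\qquad S_{jy}=A_jS_j,\label{e2}\\
&u_\sigma=\sum m_j,\qquad S_{js}=K_jS_j,\qquad
K_j=\begin{pmatrix}0&1&0\\ \nu_j^{-1}&0&-u\\0&u&0\end{pmatrix}.\label{e3}
\end{align}
\end{subequations}
The equations $x_y=\cos z$, $x_s=-u^2/2$, $x_\sigma=-\sum n_j$ are then compatible, and we normalize $x(0,0,0)=0$. The restriction to $\sigma=s$ solves (\ref{sg}) and (\ref{x}). Each slice $\sigma=\mathrm{const}$ solves the sine-Gordon equation (\ref{e1}). The slice $\sigma=0$ is called the \emph{seed} and is written $(z^0,u^0,x^0)$.

Let
\[
E_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
E_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
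J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
and define
\begin{equation}\label{lax}
\begin{gathered}
U=\lambda(\cos z\,E_3+\sin z\,E_1),\qquad V=\frac{E_3}{4\lambda}+\frac u2J,\\
W=W[S]=\sum_j\frac{2\lambda^2p_jJ+\lambda\nu_j(n_jE_3-m_jE_1)}{4\lambda^2-\nu_j}.
\end{gathered}
\end{equation}
The $j$th term $W_j$ of $W$ satisfies
\begin{align*}
(4\lambda^2-\nu_j)[U,W_j]&=4\lambda^3p_j(\sin z\,E_3-\cos z\,E_1)+2\lambda^2\nu_j(m_j\cos z+n_j\sin z)J,\\
(4\lambda^2-\nu_j)[V,W_j]&=-\lambda p_jE_1+\tfrac12\nu_jm_jJ+\lambda\nu_ju(n_jE_1+m_jE_3).
\end{align*}
Hence (\ref{ext}) implies
\[
U_s-V_y+[U,V]=U_\sigma-W_y+[U,W]=V_\sigma-W_s+[V,W]=0 .
\]
Define $G(y,s,\sigma,\lambda)$ by $G_\sigma=WG$ and $G|_{\sigma=0}=\Id$. Then
\begin{equation}\label{G}
G_y=UG-GU^0,\qquad G_s=VG-GV^0,
\end{equation}
where $U^0,V^0$ belong to the seed. Indeed, in each equation the difference of the two sides solves $D_\sigma=WD$ and vanishes at $\sigma=0$.

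\section{The general solution of the IDSGE}

\head{Lemma 1} {\sl For any continuous data $z(y,0)$, $u(0,s)$ and $S_j(0,s)$, system (\ref{sg}) has exactly one solution. The same is true of (\ref{e1}), and of (\ref{e2}) in the variables $(y,\sigma)$.}

\head{Proof} Given $z$, the equations in $y$ determine $u$ and $S_j$. The matrices $A_j$ are bounded and Lipschitz in $z$. So on $|y|\le Y$ the vectors $S_j$ are bounded independently of $z$, and differences satisfy $|\Delta u|+|\Delta S_j|\le C\sup_y|\Delta z(y,s)|$. Therefore
\[
z\mapsto z(y,0)+\int_0^s\Big(u+\sum p_j\Big)ds'
\]
is a contraction in the norm $\sup e^{-Ls}|z|$ for large $L$. For the other two systems, delete $\sum p_j$ or $u$.\eop

\head{Lemma 2} {\sl System (\ref{e3}) has exactly one solution on $[0,T]^2$ for each of the following sets of continuous data:
\begin{itemize}
\item[(a)] $u(s,s)$ and $S_j(s,s)$;
\item[(b)] $u(s,0)$ and $S_j(s,s)$;
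\item[(c)] $u(s,0)$ and $S_j(s_*,\sigma)$, where $s_*\in[0,T]$ is fixed.
\end{itemize}}

\head{Proof} Given $u$, solve $S_{js}=K_jS_j$ starting from $s=\sigma$ or from $s=s_*$. The part of $K_j$ containing $u$ is real and skew-symmetric, so $S_j$ is bounded independently of $u$. Thus $|\Delta S_j(s,\sigma)|$ is at most $C\sup|\Delta u(s',\sigma)|$, with $s'$ between the starting point and $s$. Now integrate $u_\sigma=\sum m_j$ from $\sigma=s$ or from $\sigma=0$. For large $L$ the resulting map is a contraction in the norm $\sup e^{-L|s-\sigma|}|u|$ in case (a), and in the norm $\sup e^{-L\sigma}|u|$ in cases (b) and (c).\eop

These fixed point maps are smooth, so the solutions depend smoothly on the data. Differentiation of the integral equations shows that $C^\infty$ data give $C^\infty$ solutions.

\head{Proposition 1} {\sl A continuous function $z_0(y)$ and a solution of (\ref{e3}) on a plane $y=y_*$ extend uniquely to a solution of (\ref{ext}) on $\R\times[0,T]^2$ with $z(y,0,0)=z_0(y)$.}

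\head{Proof} We use Lemma 1 with base point $y_*$. First solve (\ref{e2}) on $s=0$. Next, for each $\sigma$, solve (\ref{e1}) with the data $z(y,0,\sigma)$ and $u(y_*,s,\sigma)$, which are $C^1$ in $\sigma$. Finally extend $S_j$ from $y=y_*$ by $S_{jy}=A_jS_j$. Each step is forced, which gives uniqueness.

By (\ref{e1}), $A_{js}-K_{jy}+[A_j,K_j]=0$. So $S_{js}=K_jS_j$ holds for all $y$. It follows that both $(z_\sigma,u_\sigma)$ and $(\sum p_j,\sum m_j)$ solve the linear Goursat problem
\[
\zeta_s=\upsilon,\qquad \upsilon_y=\zeta\cos z,
\]
with the same $\zeta$ on $s=0$ and the same $\upsilon$ on $y=y_*$. Hence they coincide.\eop

\head{Theorem 1} {\sl (i) Every solution of the IDSGE (\ref{sg}) is the restriction to $\sigma=s$ of exactly one solution of (\ref{ext}). Solutions correspond bijectively to pairs formed by an arbitrary seed and an arbitrary continuous signal $(B_j)$. The same holds with $R_j(\sigma)=S_j(0,0,\sigma)$ in place of $B_j$.

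(ii) Given the seed and $(R_j)$, solve the linear equations
\[
\Phi^0_y=U^0\Phi^0,\quad \Phi^0_s=V^0\Phi^0,\quad \Phi^0(0,0)=\Id;\qquad g_\sigma=W[R]g,\quad g(0)=\Id .
\]
For every $(y,s,\sigma)$ there is exactly one matrix $G(\lambda)$, holomorphic on the Riemann sphere minus $\{\pm\lambda_j\}$, such that $G(0)=\Id$ and
\begin{equation}\label{RH}
\hat\Phi=G(\lambda)\,\Phi^0(y,s,\lambda)\,g(\sigma,\lambda)^{-1}\quad\text{is regular at all }\pm\lambda_j .
\end{equation}
The solution is recovered from
\begin{equation}\label{rec}
G(\infty)=e^{(z-z^0)J/2},\qquad G_\lambda(0)=(x-x^0)E_3+(u-u^0)E_1,
\end{equation}
and from $\operatorname{Res}_{\lambda_j}W[S]=\hat\Phi(\lambda_j)\,(\operatorname{Res}_{\lambda_j}W[R])\,\hat\Phi(\lambda_j)^{-1}$.}

\head{Proof} (i) By Lemma 2(a) and Proposition 1, exactly one solution of (\ref{ext}) has on $\sigma=s$ the Goursat data of the given solution. By Lemma 1 its restriction is the given solution. A seed is determined by the arbitrary data $z_0(y)$ and $u^0(0,s)$. So cases (b) and (c) of Lemma 2 give the two bijections.

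(ii) Take $G$ from Section 2.2. It is holomorphic off $\{\pm\lambda_j\}$ and has determinant $1$. At $y=s=0$ it equals $g$. We have $W=\frac12z_\sigma J$ at $\lambda=\infty$, and $W=\lambda(x_\sigma E_3+u_\sigma E_1)+O(\lambda^2)$ at $\lambda=0$. This gives $G(0)=\Id$ and (\ref{rec}).

By (\ref{G}), $\hat\Phi_y=U\hat\Phi$ and $\hat\Phi_s=V\hat\Phi$, with $\hat\Phi=\Id$ at $y=s=0$. So $\hat\Phi$ is holomorphic in $\mathbb C\setminus\{0\}$. The residue formula expresses the regularity of $\hat\Phi_\sigma=W[S]\hat\Phi-\hat\Phi W[R]$.

If $\tilde G$ is another solution of (\ref{RH}), then $\tilde GG^{-1}$ is holomorphic on the sphere and equals $\Id$ at $0$. Hence $\tilde G=G$.\eop

\head{Remark 1} Condition (\ref{RH}) is a linear Riemann--Hilbert problem on small circles around $\pm\lambda_j$. Factorizations of this kind go back to Krichever \cite{Kr}. All real regular solutions of the IDSGE, in particular the solitons and negatons of \cite{Y}, are covered by Theorem 1.

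\section{Finite-energy solutions to the IDSGE}

In this section $\nu_j=-\kappa_j^2$ with $\kappa_j>0$, so that the sources lie on the continuous spectrum. By (\ref{ext}) the \emph{intensity}
\[
I_j(\sigma)=\big(p_j^2+\kappa_j^2m_j^2+\kappa_j^2n_j^2\big)^{1/2}
\]
does not depend on $y$ or $s$. It can therefore be read from the signal $B_j(\sigma)$. Put
\[
\tau_j(\sigma)=\int_0^\sigma I_j\,d\sigma',\qquad \tau=\sum\tau_j .
\]

We write $\|\cdot\|$ for the $L^2$ norm of a function of $y$. A pair $(z,u)$ with $u_y=\sin z$ has \emph{finite energy} if $\|z_y\|+\|\sin(z/2)\|+\|u\|<\infty$. For a solution we require this sum to be bounded on $[0,T]$. Then $u\to0$ and $z$ tends to multiples of $2\pi$ as $y\to\pm\infty$. Define
\[
H_{-1}=\int u^2\cos z\,dy,\qquad H_0=\int(1-\cos z)\,dy,\qquad H_1=\int z_y^2\,dy .
\]
For a graph these are $\int u^2dx$, $\int(r-1)\,dx$ and $\int u_{xx}^2r^{-5}dx$.

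\subsection{The Cauchy problem}

We need the source-free problem for data of any size. Small data were treated in \cite{PS}. The linear estimate below is the dual form of the local smoothing estimate of \cite{KPV}.

\head{Lemma 3} {\sl For finite-energy data $(z_0,u_0)$, system (\ref{e1}) has a unique finite-energy solution for all $s\ge0$. It conserves $H_{-1}$, $H_0$ and $H_1$.}

\head{Proof} A solution satisfies $z=z_0+\int_0^su\,ds'$ and $u_{ys}=u+F$, where $F=(\cos z-1)u$. Its Fourier transform in $y$ is therefore
\begin{equation}\label{duh}
\hat u(k,s)=e^{-is/k}\hat u_0(k)+\frac1{ik}\int_0^se^{-i(s-s')/k}\hat F(k,s')\,ds' .
\end{equation}
By Minkowski's inequality, and Plancherel's theorem in the variable $1/k$, the last term has $L^2$ norm at most $\int\|F(y,\cdot)\|_{L^2(0,s)}\,dy$.

For $s\le\delta$ we have
\[
1-\cos z\le2|\sin(z_0/2)|+\int_0^\delta|u|\,ds,\qquad |\Delta z|\le\int_0^\delta|\Delta u|\,ds .
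\]
On the ball $\sup_s\|u\|\le\varrho=2\|u_0\|+1$, the Cauchy--Schwarz inequality then shows that the right side of (\ref{duh}) has Lipschitz constant at most $2\delta^{1/2}(\|\sin(z_0/2)\|+\delta\varrho)$. For small $\delta$ it is a contraction of the ball. The same estimate on larger balls gives uniqueness.

Since $|F|\le2|u|$, the fixed point has $u_y\in C([0,\delta];L^2)$, so $u$ is continuous. Also $u_y=u_0'+\int_0^su\cos z\,ds'=\sin z$ and $z_y=z_0'+\int_0^s\sin z\,ds'$. We thus have a local finite-energy solution.

The identities $(1-\cos z)_s=\frac12(u^2)_y$ and $(z_y^2)_s=2(1-\cos z)_y$ show that $H_0$ and $H_1$ are constant. For $H_{-1}$ write $u=v+w$, where $v$ contains the frequencies $|k|>\epsilon$. Then $v_s$ is the image of $u\cos z$ under a bounded skew-adjoint multiplier. So $v_s$ is orthogonal to $u\cos z$, as well as to $w$. It follows that
\[
\frac d{ds}\int v^2\cos z\,dy=2\int v_s\,w\,(1-\cos z)\,dy-\int v^2uu_y\,dy .
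\]
Here $\|v_s\|_\infty\le C\epsilon^{-1/2}\|u\|$ and $\|w\|_\infty\le C\epsilon^{1/2}\|w\|$. As $\epsilon\to0$, the first term tends boundedly to $0$, and the second integral tends boundedly to $\int u^3u_y\,dy=0$. Thus $H_{-1}$ is constant. Finally,
\[
\|u\|^2\le H_{-1}+H_0\|u\|_\infty^2\le H_{-1}+H_0\sqrt{2H_0}\,\|u\|,
\]
so the time step $\delta$ can be kept fixed.\eop

\head{Theorem 2} {\sl For any finite-energy data and any continuous signal, the IDSGE has a unique finite-energy solution for all $s\ge0$. Its seed is the solution of Lemma 3 with the same data, and
\begin{equation}\label{cmp}
|z-z^0|\le\tau(s),\qquad \sqrt{(x-x^0)^2+(u-u^0)^2}\le\sum\frac{\tau_j(s)}{\kappa_j}.
\end{equation}
These bounds are sharp for all data and all intensities. At any given point $(y_*,s_*)$, suitable signals with these intensities attain the second bound, and give $z-z^0$ any value in $[-\tau(s_*),\tau(s_*)]$.}

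\head{Proof} Along the source flow $|z_\sigma|\le\sum I_j$ and $|(x_\sigma,u_\sigma)|\le\sum I_j/\kappa_j$. Integration from $\sigma=0$ to $\sigma=s$ gives (\ref{cmp}). Direct differentiation using (\ref{ext}) gives
\begin{equation}\label{bal}
\begin{aligned}
(1-\cos z)_\sigma&=\sum(n_j)_y,\\
(z_y^2)_\sigma&=\sum2\kappa_j^2(n_j\cos z-m_j\sin z)_y,\\
(u^2\cos z)_\sigma&=\sum\big(2\kappa_j^{-2}(n_j-up_j)-u^2n_j\big)_y .
\end{aligned}
\end{equation}

Fix $s$ and suppose that the energy is finite for one value of $\sigma$. Then, for all $\sigma$, $u$ is bounded and $z_y\in L^2_{\rm loc}$. So the fluxes in (\ref{bal}) are bounded. The integrals of the three densities over intervals are therefore bounded, uniformly in the interval and in $\sigma$. Since $u^2\le u^2\cos z+\|u\|_\infty^2(1-\cos z)$, the energy is finite for all $\sigma$, with uniform bounds.

Thus a solution has finite energy if and only if its seed has. Existence and uniqueness now follow from Theorem 1 and Lemma 3.

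For sharpness let $|\gamma|\le1$. Apply Lemma 2(c) on the plane $y=y_*$, with $u(y_*,s,0)=u^0(y_*,s)$ and
\[
S_j(y_*,s_*,\sigma)=I_j(\sigma)\big(\gamma,\ \kappa_j^{-1}\sqrt{1-\gamma^2},\ 0\big)^T .
\]
Extend by Proposition 1. By Lemma 1 the resulting solution has the given seed, and it has the given intensities. At $(y_*,s_*)$ it satisfies $z-z^0=\gamma\tau(s_*)$ and $u-u^0=\sqrt{1-\gamma^2}\sum\tau_j(s_*)/\kappa_j$.\eop

\subsection{The energy law}

By (\ref{bal}), the change of energy is governed by the limits of $n_j$ as $y\to\pm\infty$. We find them with two lemmas. The first is a continuous counterpart of the absence of common inner factors in the half-line $SU(2)$ nonlinear Fourier transform \cite{AMT}. The second adapts the recovery of the length of a path from its hyperbolic development \cite{HL}. Let $e_2=(0,1)^T$.

\head{Lemma 4} {\sl Let $z$ have finite energy. For $\re\lambda>0$, the equation $\psi_y=U\psi$ has a solution $e^{-\lambda y}f(y,\lambda)$ with $f\to e_2$ as $y\to+\infty$. The vector $f$ is holomorphic in $\lambda$, $0<|f|\le1$, and for every real $\mu$
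\begin{equation}\label{ls}
\limsup_{\epsilon\downarrow0}\ \epsilon\log|f(0,i\mu+\epsilon)|=0 .
\end{equation}}

\head{Proof} Put $f=e^{(z-z(+\infty))J/2}\eta$ and $q=z_y/2$. The equations become $\eta_{1y}=2\lambda\eta_1+q\eta_2$ and $\eta_{2y}=-q\eta_1$. We solve them in the form
\[
\eta_1=-\int_y^\infty e^{2\lambda(y-y')}q\eta_2\,dy',\qquad \eta_2=1+\int_y^\infty q\eta_1\,dy' .
\]
By Young's inequality this is a contraction for $\eta_2\in L^\infty(y_0,\infty)$ once $\int_{y_0}^\infty q^2<2\re\lambda$. This gives existence and holomorphy. The identity $(|\eta|^2)_y=4\re\lambda\,|\eta_1|^2$ gives $|f|\le1$. It also gives $|f(y,\lambda)|\le e^{2y\re\lambda}|f(0,\lambda)|$ for $y\ge0$.

Suppose that (\ref{ls}) fails. Then there is $\gamma>0$ such that, for every $y\ge0$, the function $f_2(y,i\mu+1/w)$ is $O(e^{-\gamma w})$ as $w\to+\infty$. This function is bounded by $1$ in $\re w>0$. Apply the Phragm\'en--Lindel\"of theorem to $e^{\gamma w}f_2$, first in the two quadrants and then in the half-plane. It gives $|f_2(y,i\mu+1)|\le e^{-\gamma}$ for all $y\ge0$, which contradicts $f_2\to1$.\eop

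\head{Lemma 5} {\sl Let $M(\sigma)$ be a continuous Hermitian $2\times2$ matrix on $[\sigma_0,\sigma_1]$ with eigenvalues $\pm I(\sigma)$, where $I>0$. Along a sequence $\beta\to+\infty$ let $F_\sigma=(\beta M+O(1))F$ and $F(\sigma_0)/|F(\sigma_0)|\to e$. If $M(\sigma_0)e\ne-I(\sigma_0)e$, then
\[
\frac1\beta\log\frac{|F(\sigma_1)|}{|F(\sigma_0)|}\to\int_{\sigma_0}^{\sigma_1}I\,d\sigma .
\]}

\head{Proof} Choose a $C^1$ Hermitian matrix $E(\sigma)$ with $E^2=\Id$ and $|E-M/I|\le\delta$. Put $h=\langle EF,F\rangle/|F|^2$. Differentiation gives, for large $\beta$,
\[
h_\sigma\ge2\beta I(1-h^2-2\delta)-C_\delta\ge2\beta I(1-h^2-3\delta).
\]
By the assumption on $e$, we have $h(\sigma_0)>-\sqrt{1-4\delta}$ for small $\delta$ and large $\beta$. Hence $h\ge\sqrt{1-4\delta}$ outside an initial interval of length $O(1/(\beta\delta))$. Moreover
\[
I(h-\delta)-O(1/\beta)\le\beta^{-1}(\log|F|)_\sigma\le I+O(1/\beta).
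\]
Integrate, let $\beta\to\infty$, and then let $\delta\to0$.\eop

\head{Theorem 3} {\sl Consider a finite-energy solution of the IDSGE with all $I_j>0$ on $[0,T]$. There are constants $\theta_j^\pm\ge0$ such that, with
\[
L_j(s)=\sum_\pm\big(|\tau_j(s)-\theta_j^\pm|-\theta_j^\pm\big),
\]
the increments of the three functionals between times $0$ and $s$ are
\begin{equation}\label{law}
\Delta H_{-1}=2\sum\frac{L_j}{\kappa_j^3},\qquad
\Delta H_0=\sum\frac{L_j}{\kappa_j},\qquad
\Delta H_1=2\sum\kappa_jL_j .
\end{equation}
Moreover $L_j=2\tau_j$ unless $B_j(0)$ lies on one of two rays in $\R^3$, which depend only on $z_0$ and $\kappa_j$.}

\head{Proof} By Lemma 3 the functionals are independent of $s$ on each slice $\sigma=\mathrm{const}$. So we may compute them on the plane $s=0$. We omit the argument $s$ and put
\begin{equation}\label{c}
c_j(\lambda)=\frac{\kappa_j\lambda}{4\lambda^2+\kappa_j^2},\qquad\text{so that}\qquad W_{22}=\sum c_j\kappa_jn_j .
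\end{equation}

\emph{Step 1: the limits exist.} Fix $\re\lambda>0$, and let $f(y,\sigma)$ be the vector of Lemma 4 for $z(\cdot,\sigma)$. The matrix $W$ is bounded in $y$, and hence so is $G$. By (\ref{G}), $e^{-\lambda y}Gf(y,0)$ is a solution of $\psi_y=U\psi$ that decays at $+\infty$. Its Wronskian with $e^{-\lambda y}f(y,\sigma)$ therefore vanishes, and
\begin{equation}\label{d}
G(y,\sigma)f(y,0)=d(\sigma,\lambda)f(y,\sigma)
\end{equation}
with a scalar $d$ that is bounded in $\sigma$. The second component of $G_\sigma f(y,0)=WGf(y,0)$ gives
\[
d(\sigma)f_2(y,\sigma)-f_2(y,0)=\int_0^\sigma d\cdot(Wf)_2\,d\sigma' .
\]
Let $y\to+\infty$ along a sequence for which each $\kappa_jn_j(y,\cdot)$ has a weak-$*$ limit $\rho_j$ in $L^\infty(0,T)$. Then $|\rho_j|\le I_j$. Since $f\to e_2$ boundedly, $d=1+\int_0^\sigma d\sum c_j\rho_j\,d\sigma'$. Thus
\[
d=\exp\sum c_j(\lambda)Z_j(\sigma),\qquad Z_j(\sigma)=\int_0^\sigma\rho_j\,d\sigma' .
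\]
The functions $c_j$ are linearly independent, so $Z_j$ does not depend on the sequence. Hence $\kappa_j\int_0^\sigma n_j\,d\sigma'\to Z_j(\sigma)$ as $y\to+\infty$.

\emph{Step 2: their values.} Fix $j$, and set $\lambda=i\kappa_j/2+\epsilon$ and $\beta=\kappa_j/(8\epsilon)$. Then $c_j=\beta+O(1)$, and the other $c_l$ are bounded. At $y=0$,
\begin{equation}\label{M}
W=\beta M+O(1),\qquad M=\kappa_jm_jE_1+ip_jJ-\kappa_jn_jE_3 .
\end{equation}
The matrix $M$ is Hermitian with eigenvalues $\pm I_j$. The vector $F(\sigma)=G(0,\sigma)f(0,0)$ solves $F_\sigma=WF$, and by (\ref{d})
\[
\log|F(\sigma)|=\beta Z_j(\sigma)+\log|f(0,\sigma)|+O(1).
\]

Fix $\sigma_0\in[0,T]$. By (\ref{ls}) there is a sequence $\epsilon\to0$ along which $\log|f(0,\sigma_0)|=o(\beta)$ and $F(\sigma_0)/|F(\sigma_0)|$ has a limit $e$. Since $|f|\le1$, for every $\sigma_1$ we have
\[
\frac1\beta\log\frac{|F(\sigma_1)|}{|F(\sigma_0)|}\le Z_j(\sigma_1)-Z_j(\sigma_0)+o(1).
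\]
If $M(\sigma_0)e\ne-I_je$, then Lemma 5 and the bound $|\rho_j|\le I_j$ force $\rho_j=I_j$ a.e.\ on $(\sigma_0,T)$. Otherwise $M(\sigma_0)e\ne I_je$, and Lemma 5 with time reversed forces $\rho_j=-I_j$ a.e.\ on $(0,\sigma_0)$.

Let $\sigma_*$ be the infimum of the $\sigma_0$ for which the first conclusion holds. Then $\rho_j=-I_j$ before $\sigma_*$ and $\rho_j=I_j$ after it. That is,
\[
Z_j=|\tau_j-\theta_j^+|-\theta_j^+,\qquad \theta_j^+=\tau_j(\sigma_*).
\]
For $\sigma_0=0$ the vector $e$ can be chosen from $z_0$ and $\kappa_j$ alone. We get $\theta_j^+=0$ unless $M(0)=I_j(0)(\Id-2ee^\dagger)$, and this equation confines $B_j(0)$ to one ray.

\emph{Step 3: the other end.} The change $(y,u,m_j,n_j)\mapsto(-y,-u,-m_j,-n_j)$ preserves the equations on $s=0$. So, as $y\to-\infty$,
\[
-\kappa_j\int_0^\sigma n_j\,d\sigma'\to|\tau_j-\theta_j^-|-\theta_j^-,
\]
with a second exceptional ray. Now integrate (\ref{bal}) in $\sigma$ and $y$. Since $u\to0$, $\sin z\to0$ and $\cos z\to1$ boundedly at both ends, we obtain (\ref{law}).\eop

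\head{Remark 2} The exceptional rays cannot be omitted. The functions $z=u=0$, $S_j=(0,0,n_j(s))^T$ solve (\ref{sg}), and in this solution the sources supply no energy.

\section{Solutions for the IDSPE}

\subsection{Real spectral parameters}

The loops in the real solutions of \cite{Y} cannot be avoided by any other choice of solution.

\head{Proposition 2} {\sl Let all $\lambda_j$ and $\varphi_{ij}$ be real. Suppose that continuous functions $u,u_x,\varphi_{ij}$ satisfy (\ref{Y}), in the sense of distributions, on $\R\times(t_1,t_2)$, and that $|u|\le C(1+|x|)^k$. Then all $\varphi_{ij}$ vanish.}

\head{Proof} By (\ref{sq}), $m_{jx}=p_j\ge2|\lambda_jm_j|$. Suppose that $p_j(x_0,t_0)>0$. After moving $x_0$ slightly we may assume $m_j(x_0,t_0)\ne0$. Then $p_j\ge ce^{2|\lambda_j||x|}$ on a half-line, with $c>0$, uniformly for $t$ near $t_0$.

Take a test function $\chi(t)\ge0$ with $\chi(t_0)>0$, and put $Y(x)=\int\chi\,(u^3/6+\sum p_l/\nu_l)\,dt$. By (\ref{Y}),
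\[
Y''=-\Big(\int\chi'u\,dt\Big)'-\int\chi u\,dt .
\]
So $Y$ grows at most polynomially. This is impossible, because every $p_l/\nu_l$ is nonnegative and one of them grows exponentially.\eop

\subsection{Single-valued solutions and wave breaking}

From now on $\nu_j=-\kappa_j^2$ again. The signal is the value of the sources on the characteristic $dx/dt=-\omega$ through the origin. A function $u_0\in H^2(\R)$, parametrized by arclength, gives finite-energy data with $\|z_0\|_\infty<\pi/2$. Let $z^0$ be the corresponding source-free solution.

\head{Theorem 4} {\sl Let $u_0\in H^2(\R)$, and let the signal be continuous on $[0,\infty)$. The IDSPE (\ref{spe}) has a unique maximal solution, on an interval $[0,T_b)$, for which $u,u_x,S_j$ are continuous and $\|u\|_{H^2}$ is locally bounded. If $T_b<\infty$, then $\|u_x\|_\infty\to\infty$ as $t\to T_b$, and the solution continues for all time as a curve. The minimum of $T_b$ over all signals with given intensities is attained and equals
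\begin{equation}\label{T}
T_*=\inf\{s\ge0:\ \|z^0(\cdot,s)\|_\infty+\tau(s)\ge\pi/2\}.
\end{equation}
In particular, all these signals give global single-valued solutions if and only if $\|z^0(\cdot,s)\|_\infty+\tau(s)<\pi/2$ for all $s$.}

\head{Proof} Take the global solution of Theorem 2. On bounded time intervals $z_s=u+\sum p_j$ is bounded. So $z$ is continuous in $s$ in the uniform norm, and $z\to0$ as $y\to\pm\infty$. The same holds for $z^0$.

Let $T_b$ be the first time at which $\|z\|_\infty=\pi/2$. By Section 2.1, solutions of (\ref{spe}) in the stated class correspond exactly to finite-energy solutions of (\ref{sg}) with $\|z\|_\infty<\pi/2$, and $u_x=\tan z$. This proves the assertions on existence, uniqueness and continuation.

By (\ref{cmp}), $T_b\ge T_*$. If $T_*<\infty$, choose a point $y_*$ at which $|z^0(\cdot,T_*)|$ is largest. Theorem 2 provides a signal with $|z(y_*,T_*)|=\pi/2$, and for this signal $T_b=T_*$.\eop

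For example, the pulse of \cite{SS} corresponds to
\[
z^0=4\arctan\frac{\tan\alpha\,\sin((y-s)\cos\alpha)}{\cosh((y+s)\sin\alpha)},\qquad 0<\alpha<\frac\pi8 .
\]
Here $|z^0|\le4\alpha$. So the pulse stays single-valued for all time under every signal with $4\alpha+\tau(\infty)<\pi/2$.

\subsection{Regular positon solutions}

Now take $u_0=0$. The seed is zero, and in (\ref{RH})
\[
\Phi^0=\exp\Big[\Big(\lambda y+\frac s{4\lambda}\Big)E_3\Big].
\]
We call the resulting solutions \emph{regular positons}. Like the positons of \cite{Y}, they are attached to points of the continuous spectrum and decay slowly.

\head{Theorem 5} {\sl Let $u_0=0$, and let the signal be $C^\infty$ on $[0,T]$ with $\tau(T)<\pi/2$. Suppose that for every $j$ we have $I_j>0$ on $[0,T]$ and $(p_j,m_j)\ne(0,0)$ at $y=s=0$.

(i) The solution of the IDSPE is real, single-valued and $C^\infty$ on $\R\times[0,T]$. It lies in $H^2(\R)$ for each $t$, and
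\[
|u|\le\sum\frac{\tau_j(t)}{\kappa_j},\qquad |u_x|\le\tan\tau(t),\qquad \int u^2dx=4\sum\frac{\tau_j(t)}{\kappa_j^3}.
\]

(ii) The spectral problem $\psi_y=U\psi$ is reflectionless and has no eigenvalues. The reciprocal of its transmission coefficient is
\begin{equation}\label{a}
a(\lambda)=\exp\Big(-\sum\frac{2\kappa_j\tau_j(t)\,\lambda}{4\lambda^2+\kappa_j^2}\Big).
\end{equation}
For $t>0$ we have $u_{xx}\notin L^1(\R)$.

(iii) Two such signals with the same intensities and the same profile $u(\cdot,T)$ coincide on $[0,T]$.

(iv) Each slice $\sigma=\mathrm{const}\in(0,T]$ is a smooth single-valued solution of the SPE for all $t\ge0$. It satisfies (i) and (ii) with $\tau_j(t)$ replaced by the constant $\tau_j(\sigma)$.}

\head{Proof} Extend the signal smoothly beyond $T$, so that the slices $\sigma\le T$ are defined for all $s\ge0$. We prove (i) and (ii) on every such slice, which also proves (iv).

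(i) Smoothness follows from Section 3, and the two bounds from the proof of Theorem 2. For $z_0=0$ we have $f=e_2$. By (\ref{M}), the exceptional rays of Theorem 3 then form the line $p_j=m_j=0$. Hence $L_j=2\tau_j$, and (\ref{law}) gives the value of $\int u^2dx$.

(ii) By (\ref{bal}) and (\ref{law}), at any fixed $s$,
\[
\lim_{y\to+\infty}\sum_j\int_0^\sigma\big(n_j(y,s,\sigma')-n_j(-y,s,\sigma')\big)\,d\sigma'=H_0=2\sum\frac{\tau_j(\sigma)}{\kappa_j}.
\]
Since $\kappa_j|n_j|\le I_j$, this forces $\kappa_jn_j\to\pm I_j$ in $L^1(0,\sigma)$ as $y\to\pm\infty$. Consequently $p_j$ and $m_j$ tend to $0$ in $L^1(0,\sigma)$. So for $\lambda\ne\pm i\kappa_j/2$ we have $W\to\mp\sum c_jI_jE_3$ in $L^1(0,\sigma)$, and
\[
G\to e^{\mp\Lambda E_3}\quad(y\to\pm\infty),\qquad \Lambda=\sum c_j(\lambda)\tau_j(\sigma).
\]
By (\ref{G}), the Jost matrices are $\Psi_\pm=Ge^{(\lambda y\pm\Lambda)E_3}$. They satisfy $\Psi_+=\Psi_-e^{2\Lambda E_3}$, which gives zero reflection and (\ref{a}). No nonzero solution decays at both ends, since $G^{-1}$ is bounded for $\re\lambda\ne0$ and $|\psi|$ is constant for imaginary $\lambda$.

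If $z_y$ were integrable, $a$ would be continuous on the imaginary axis. But (\ref{a}) has no limit at $i\kappa_j/2$. Thus $\int|u_{xx}|\,dx\ge\int|z_y|\,dy=\infty$.

(iii) By the limits found in (ii), $y-x\to\sum\tau_j(T)/\kappa_j$ as $y\to+\infty$. This fixes the origin of arclength. So the two solutions have the same $z(\cdot,T)$, and hence the same $\Psi_+$. Let $g_l(\sigma)=G_l(0,T,\sigma,\lambda)$ for $l=1,2$. Then $g_1(T)=g_2(T)$.

Fix $\sigma$, and put $h=g_1(\sigma)g_2(\sigma)^{-1}$. Take $\lambda=i\kappa_j/2+\epsilon$ and $\beta$ as in (\ref{M}). The propagator of $g_l$ from $\sigma'$ to $\sigma''$ has norm at most $Ce^{\beta|\tau_j(\sigma')-\tau_j(\sigma'')|}$. By Lemma 5, the norm of $g_1(T)$ is $e^{\beta\tau_j(T)+o(\beta)}$. Since $\det g_1(T)=1$, there is a unit vector $v$ with $|g_1(T)v|=e^{-\beta\tau_j(T)+o(\beta)}$. Propagating back from $T$ gives
\[
|g_l(\sigma)v|\le e^{-\beta\tau_j(\sigma)+o(\beta)},\qquad l=1,2 .
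\]
Let $Q\in SU(2)$ have first column $v$. Then $h=(g_1Q)\operatorname{adj}(g_2Q)$. Each term in an entry of this product pairs a first-column entry of one of the matrices $g_lQ$ with a second-column entry of the other. Therefore $|h|\le e^{o(\beta)}$.

On the imaginary axis $W$ is skew-Hermitian, so $h$ is unitary. In the variable $w=1/(\lambda-i\kappa_j/2)$, the matrix $h$ is thus of exponential type near infinity, bounded on the imaginary axis, and at most $e^{o(w)}$ on the positive axis. By the Phragm\'en--Lindel\"of theorem it is bounded for $\re w\ge0$ and large $|w|$.

The symmetries $h(-\bar\lambda)^\dagger=h(\lambda)^{-1}$ and $h(\bar\lambda)=\overline{h(\lambda)}$, together with $\det h=1$, now show that all the singularities $\pm i\kappa_j/2$ are removable. So $h\equiv h(0)=\Id$.

Thus $g_1(\sigma)=g_2(\sigma)$ for all $\sigma$, and the two solutions have the same $S_j(0,T,\sigma)$. By Lemma 2(c) they have the same signal.\eop

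For example, take $N=1$ and $R_1=(1,0,0)^T$ in Theorem 1. Then
\[
g=\exp\frac{2\lambda^2\sigma J}{4\lambda^2+\kappa_1^2}.
\]
For $0<\sigma<\pi/2$, problem (\ref{RH}) gives a global smooth solution of the SPE with $u_x(0,0)=\tan\sigma$ and $\int u^2dx=4\sigma/\kappa_1^3$. Its slope becomes infinite at $\sigma=\pi/2$.

\head{Remark 3} Constant vectors $R_j$ give short pulse counterparts of the rogue waves of infinite order \cite{BLM,BM}. The formula for $\int u^2dx$ then corresponds to the $L^2$ identity of \cite{BM}. By (iii), the family in Theorem 5 is infinite-dimensional. With the intensities fixed, its members are parametrized injectively by $N$ curves on the sphere of directions, and at time $T$ they all have the same scattering coefficient (\ref{a}).

\section{Conclusion}

We separated the IDSGE into the sine-Gordon flow and a commuting source flow, and obtained all its real solutions from the linear problem (\ref{RH}). For real spectral parameters, real nonzero sources exclude single-valued solutions of polynomial growth. For imaginary spectral parameters we solved the finite-energy Cauchy problem, found the earliest breaking time (\ref{T}), and proved the energy law (\ref{law}). Zero data give regular positons of the IDSPE and, in the reduced case, of the SPE.

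We have not treated the higher flows of the deformed hierarchy. The energy law is proved only on time intervals where the intensities do not vanish.

\end{document}
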